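# Return to equilibrium for an anharmonic oscillator coupled to a massive Klein–Gordon field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a classical particle in an anharmonic potential, coupled to a Klein–Gordon field of positive mass. We prove that the Gibbs dynamics has the Kolmogorov property, and hence returns to equilibrium, at every temperature and coupling strength. This covers quartic and multi-well potentials. For a large class of compactly supported anharmonicities of arbitrary size, we also prove convergence to a stationary distribution from non-Gibbs, non-Gaussian data of infinite energy. The obstacle is the mass gap, which makes the random force on the particle perfectly predictable from its past. We overcome it by using the nonlinearity to turn high-frequency thermal fluctuations into forces inside the gap.

## 1. Introduction

### 1.1 The model

For $x,q\in\mathbb R^3$ and $m>0$, consider
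$$\ddot\varphi=(\Delta-m^2)\varphi-q\cdot\nabla\rho,\qquad \ddot q=-\nabla V(q)-\int\varphi\,\nabla\rho\,dx.\tag{1}$$
Write $\phi=(\varphi,\dot\varphi)$, $p=\dot q$ and $X=(\phi,q,p)$. The phase space is $\mathcal X=H^{-1}_{\rm loc}\oplus H^{-2}_{\rm loc}\oplus\mathbb R^6$, and the flow is denoted by $\Phi_t$. We assume throughout:

**(R)** $\rho$ is real, radial and compactly supported, and $|\hat\rho(k)|\asymp|k|^{-s-1}$ as $|k|\to\infty$, for some integer $s\ge3$.

Wendland's functions [W], such as $(1-|x|)_+^4(1+4|x|)$, give examples with $\hat\rho>0$ and arbitrarily high finite smoothness.

Let $\mathcal H=H^1\oplus L^2$, with $\|\phi\|^2=\int(|\nabla\varphi|^2+m^2\varphi^2+\dot\varphi^2)$ and inner product $(\cdot,\cdot)$. Let $S_t$ be the free Klein–Gordon group, and let $\|\cdot\|_R$ be the energy norm in the ball of radius $R$ (including $q,p$ when present). Put $c_i=((m^2-\Delta)^{-1}\partial_i\rho,0)\in\mathcal H$. The Hamiltonian is
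$$H=\tfrac12|p|^2+V_{\rm eff}(q)+\tfrac12\|\phi+q\cdot c\|^2,\qquad V_{\rm eff}(q)=V(q)-\tfrac12\|q\cdot c\|^2.$$

Fix $\beta>0$. A *thermal vector* over a Hilbert space is a centred Gaussian $w$ with $\mathbb E\,(w,u)(w,v)=\beta^{-1}(u,v)$. Under the Gibbs measure $\mu_\beta$, the pair $(q,p)$ has density proportional to $e^{-\beta(|p|^2/2+V_{\rm eff})}$, and $\phi+q\cdot c$ is an independent thermal vector over $\mathcal H$.

### 1.2 Earlier results

For harmonic $V$ without bound states, Dudnikova [D1] proved that mixing random initial data converge in law. She built on the free-field theorem of Dudnikova, Komech, Kopylova and Suhov [DKKS]. The sequels [D2] are also linear. Komech and Kopylova [KK1] call nonlinear equations the "ultimate goal" of this programme.

The main nonlinear result is due to Jakšić and Pillet [JP]. They proved mixing of the Gibbs state for reservoirs of Lax–Phillips type, such as the massless wave field, whose frequencies fill the real line. Eckmann, Pillet and Rey-Bellet [EPR] treated non-equilibrium states for massless fields, with couplings that make the dynamics Markovian. For quantum oscillators, Dyson expansions treat small anharmonicities that preserve convexity; see Maassen and Botvich [MB].

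For $m>0$, the spectral density of the force on the particle vanishes on $[-m,m]$. By the Szegő–Krein theorem, the past of this force determines its future. This excludes the framework of [JP]. It also excludes the theories of non-Markovian noise in [HO, KS, GK], which need fresh randomness conditionally on the past. I know of no earlier non-perturbative ergodicity result for (1) with $m>0$ and anharmonic $V$.

### 1.3 New results

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Our first theorem assumes:

**(V1)** $V$ is smooth with polynomially bounded derivatives. As $|x|\to\infty$, we have $V_{\rm eff}\to+\infty$ and $|x|+|D^2V|=o(V_{\rm eff})$.

**(V2)** There are $J,C$ such that, for all $x$ and all unit vectors $e$,
$$\sum_{2\le|\alpha|\le J}|\partial^\alpha\partial_eV(x)|\ge C^{-1}\langle x\rangle^{-C}.$$

Every polynomial of degree at least four with positive definite leading form satisfies both conditions.

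**Theorem A.** *Assume (R), (V1) and (V2). For all $m,\beta>0$, the map $\Phi_1$ is a Kolmogorov automorphism of $(\mathcal X,\mu_\beta)$. In particular it is mixing of all orders and has countable Lebesgue spectrum. For every probability measure $\mu'\ll\mu_\beta$ and every bounded measurable $F$,*
$$\int F\circ\Phi_t\,d\mu'\longrightarrow\int F\,d\mu_\beta\qquad(t\to\pm\infty).$$

Anharmonicity cannot be dropped. Take $V=\frac12\omega_0^2|q|^2$ with $\|c_1\|^2<\omega_0^2<m^2+\frac13\|\rho\|_{L^2}^2$. The function $\mathcal D$ of §2.3 then has a zero in the gap, so there is a bound state, and its energy is a nonconstant conserved quantity. By Theorem A, adding $\varepsilon|q|^4$ restores mixing for every $\varepsilon>0$.

The second theorem is a nonlinear counterpart of [D1]. Its hypotheses are:

**(H)** $V=\frac12\omega_0^2|q|^2+U(q)$, where $\omega_0^2>m^2+\frac13\|\rho\|_{L^2}^2$, and $\hat\rho(k)\ne0$ for $k\neq0$.

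**(U)** $U\in C_c^\infty$, and $D^2U(x)e=0$ whenever $\partial^\alpha\partial_eU(x)=0$ for all $|\alpha|\ge2$.

**(Y)** $Y=(\phi',q',p')$ is random, $q'$ and $p'$ have all moments, and $\sup_{t\ge0}\mathbb E\|S_t\phi'\|_R^l<\infty$ for all $R,l$. Moreover, $S_t\phi'$ converges in law in $H^{-1}_{\rm loc}\oplus H^{-2}_{\rm loc}$ as $t\to\infty$.

The conditions in (H) are A1 and A3 of [D1]. Condition (U) holds for every smooth $U$ that is real analytic in an open ball and vanishes outside it. So $U$ may have any size and any number of wells.

**Theorem B.** *Assume (R), (H), (U) and (Y). Let $X_0=w+Y$, where $w$ is independent of $Y$ and has the Gibbs law of the harmonic system ($U=0$) at any positive temperature. Then $\Phi_tX_0$ converges in law in $\mathcal X$, as $t\to\infty$, to a $\Phi_t$-invariant measure. The limit depends on $Y$ only through the limit law of $S_t\phi'$.*

**Example.** The conditions on $\phi'$ in (Y) hold for every centred, translation-invariant field with finite range of dependence whose local energy has all moments. Convergence in law is the main theorem of [DKKS]. For the moment bound, write $\phi'=\sum_j\phi'_j$ using a $\mathbb Z^3$-periodic partition of unity. Translation invariance and energy conservation give
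$$\sum_j\mathbb E\|S_t\phi'_j\|_R^l\le C\,\mathbb E\|\phi_0'\|^l\qquad(l\ge2).$$
Now split the sum into finitely many families of independent terms and apply Rosenthal's inequality in Hilbert space.

The theorems give no rate of convergence. The proofs need a power-law tail for $\hat\rho$, so they do not cover the $C^\infty$ form factors of [D1] or lattice baths. Theorem B needs the thermal background $w$, although it may be arbitrarily cold.

### 1.4 Method

We offset a perturbation of the trajectory by a shift of the thermal field and then integrate by parts, in the spirit of Bismut and of Hairer–Mattingly [HM]. A shift cannot produce a force with frequencies in the gap. However, a rapidly oscillating displacement $y$ can, through the product $D^2V(q(t))y(t)$, because $q$ is rough. That a nonlinearity moves spectrum across the gap also underlies the finite-energy theory of Komech and Komech [KK2].

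The resulting shift anticipates the future, and its derivative may grow exponentially with the time horizon. A trace identity shows that its divergence nevertheless stays bounded.

## 2. Preliminaries

Put $r=s+1$. A *test vector* is an element of $(C_c^\infty)^2\oplus\mathbb R^6$, paired with $X$ by the $L^2$ pairing $\langle\cdot,\cdot\rangle$. A *cylinder function* is a smooth function of finitely many such pairings, bounded together with its derivatives.

### 2.1 The force on the particle

We use the classical decay estimates
$$\|S_t\phi\|_R=O(\langle t\rangle^{-3/2}),\qquad (S_t\psi,\psi)=O(\langle t\rangle^{-3/2}),\tag{2}$$
valid for compactly supported $\phi\in\mathcal H$ and Schwartz $\psi$. In particular $S_t\to0$ weakly.

Put $b_i=(0,\partial_i\rho)$ and $\Xi\phi(t)=-(S_t\phi,c)\in\mathbb R^3$. For $t\ge0$, system (1) is equivalent to
$$\phi(t)=S_t\phi(0)-\int_0^tS_{t-\tau}\,b\cdot q(\tau)\,d\tau,\qquad \ddot q+\nabla V(q)-\int_0^tK(t-\tau)q(\tau)\,d\tau=\Xi[\phi(0)](t).\tag{3}$$
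The Fourier transform gives $(S_tc_i,c_j)=\delta_{ij}\int e^{i\nu t}\Sigma(\nu)\,d\nu$ and $K(t)=\int\nu\sin(\nu t)\Sigma(\nu)\,d\nu$, where
$$\Sigma(\nu)=1_{|\nu|>m}\,\frac{k^3|\hat\rho(k)|^2}{12\pi^2|\nu|},\qquad k=\sqrt{\nu^2-m^2}.$$
Thus $\Sigma\asymp|\nu|^{-2s}$ at infinity.

Since $\rho$ has compact support, every derivative of $\hat\rho$ is $O(|k|^{-s-1})$. The only singularities of $\Sigma$ are of type $(|\nu|-m)_+^{3/2}$. Hence
$$|K^{(l)}(t)|\le C\langle t\rangle^{-5/2}\qquad(0\le l\le s).\tag{4}$$
In convolutions we set $K=0$ for $t<0$.

### 2.2 The flow

Assume (V1), which also holds in Theorem B. Since $\nabla\rho\in H^1$, the force $\Xi\phi$ is continuous for data in $\mathcal X$, and (3) is locally well posed. The identity
$$\frac d{dt}H\big(\phi(t)-S_t\phi(0),q,p\big)=p\cdot\Xi[\phi(0)]$$
gives a global continuous flow on $\mathcal X$.

The measure $\mu_\beta$ is invariant. Indeed, let $\mathcal A$ generate $S_t$. In the variable $w=\phi+q\cdot c$, the equations are
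$$\dot w=\mathcal Aw+p\cdot c,\qquad \dot q=p,\qquad \dot p=-\nabla V_{\rm eff}-(w,c).$$
Replace $\mathcal A$ by skew operators $\mathcal A_n$ of finite rank with $e^{t\mathcal A_n}\to S_t$ strongly. The new flows preserve $\mu_\beta$ by Liouville's theorem. Their memory kernels converge locally uniformly, and their forces converge in probability in $L^2_{\rm loc}(dt)$. Cylinder functions of the solutions therefore converge in probability, and invariance passes to the limit.

The flow is $C^1$ along $\mathcal H\oplus\mathbb R^6$. By Gronwall's inequality, its derivative $\mathcal J_t$ satisfies
$$\sup_{|t|\le T}\|\mathcal J_t^{\pm1}\|\le\exp\Big(C\int_{-T}^T\big(1+|D^2V(q(\tau))|\big)\,d\tau\Big).\tag{5}$$
The right side has all moments under $\mu_\beta$, by Jensen's inequality, invariance and (V1).

### 2.3 The harmonic system

This subsection assumes (H) and is used only for Theorem B. Let $\tilde S_t$ be the flow for $U=0$. It is orthogonal on $\tilde{\mathcal H}=\mathcal H\oplus\mathbb R^6$ with squared norm $2H$. Its Gibbs measure is the law of a thermal vector over $\tilde{\mathcal H}$.

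Let $\tilde\Xi X(t)$ be the $q$-component of $\tilde S_tX$. For $t\ge0$,
$$\tilde\Xi X=\dot G\,q+G\,p+G*(1_{t>0}\,\Xi\phi),\tag{6}$$
where $\ddot G+\omega_0^2G=K*G$ for $t>0$, with $G(0)=0$, $\dot G(0)=1$, and $G=0$ for $t<0$.

The Laplace transform of $G$ is $1/\mathcal D$, where
$$\mathcal D(\lambda)=\lambda^2+\omega_0^2-\int\frac{\nu^2\Sigma(\nu)}{\nu^2+\lambda^2}\,d\nu .$$
This function has no zero in $\operatorname{Re}\lambda\ge0$:

- If $\lambda^2$ is not real, then $\operatorname{Im}\mathcal D$ is a positive multiple of $\operatorname{Im}\lambda^2$.
- If $\lambda^2\ge-m^2$, then $\mathcal D\ge\mathcal D(im)=\omega_0^2-m^2-\frac13\|\rho\|^2_{L^2}>0$.
- If $\lambda=i\nu$ with $|\nu|>m$, then $|\operatorname{Im}\mathcal D|=\pi|\nu|\Sigma(\nu)>0$.

For an integrable kernel $K$, this nonvanishing implies $G,\dot G\in L^1$ [GLS, Theorem 3.3.5]. Differentiating $1/\mathcal D$ gives $tG=2\dot G*G+G*G*(tK)\in L^1$. The equation for $G$, interpolation and (4) then give $\langle t\rangle G^{(l)}\in L^1(0,\infty)$ for $l\le r+3$. Thus
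$$\Theta(t):=\sum_{l\le r+3}\int_t^\infty|G^{(l)}|\quad\text{is decreasing and integrable on }(0,\infty).\tag{7}$$

Put $\mathsf N(t)e=\tilde S_t(0,0,e)$. From (2), (3) and (6),
$$\int_0^\infty\|\mathsf N(t)e\|_R\,dt<\infty,\qquad \tilde S_t\to0\ \text{weakly as }|t|\to\infty.\tag{8}$$
Finally, apply (6) to Gibbs data and let $t\to\infty$. This shows that the stationary process $\tilde\Xi X$ has independent components with spectral density $\beta^{-1}\tilde\Sigma$, where $\tilde\Sigma=|\hat G|^2\Sigma\asymp|\nu|^{-2s-4}$ at infinity.

## 3. Integration by parts across the gap

### 3.1 Setting and statement

Partition the time axis into consecutive *cells* $I_n$, $n\in\mathbb Z$, with lengths in $[1,2]$ and $I_0=(0,1)$. Let $I$ be a finite union of cells, which we call *active*. Functions on $I$ are extended by zero. Put $\mathcal Q=\bigoplus_{\rm active}H^r(I_n;\mathbb R^3)$. We treat two cases together.

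**Case A** (hypotheses of Theorem A). The cells have unit length, $I=[-T,T]$, and $\sigma=s$. The path $q$ is that of the equilibrium solution. The thermal vector
$$w=S_T\big(\phi(-T)+q(-T)\cdot c\big)$$
is independent of $(q(-T),p(-T))$. By (3),
$$\ddot q+\nabla V(q)-K*(1_Iq)=\Xi w+\zeta\quad\text{on }I,\tag{9A}$$
where $\zeta(t)=(S_{t+T}c_1,c_1)\,q(-T)$ is $C^s$. Set
$$W=D^2V(q),\qquad Pv=\ddot v-K*v,\qquad\mathcal L_qy=Wy+Py.$$
The inverse $\mathcal L_q^{-1}$ is taken with zero Cauchy data at $-T$.

**Case B** (hypotheses of Theorem B). We use the objects of §2.3, dropping their tildes in this section, and put $\sigma=s+2$. Let $I=[t_-,0]\cup[L,t_+]$, where $t_-\le-1$, $L\ge4$ is an integer and $t_+\ge L+1$. The cells in $[0,L]$ have unit length.

Let $\chi$ be a translate of a fixed smooth step function, equal to $0$ for $t\le L-1$ and to $1$ for $t\ge L$. For $\theta\in[0,1]$ put
$$Pv=G*v-\theta\chi\,G*(1_{t<0}v).$$
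The path $q$ solves the Volterra equation
$$q+P\big(1_I\nabla U(q)\big)=\Xi w+\zeta\quad\text{on }I.\tag{9B}$$
Here $w$ is thermal, and $\zeta$ is independent of $w$. All moments of $\|\zeta\|_{C^{r,1/4}(I_n)}$ are assumed bounded over the active cells. Set
$$W=D^2U(q),\qquad\mathcal L_qy=y+P(Wy).$$

Call a bound *uniform* if it does not depend on the cell, the partition, $T$, $t_\pm$, $L$ or $\theta$, and depends on $\zeta$ only through its moment bounds. Call a random variable *tame* if all its moments are uniformly bounded. The letters $M,M_n\ge1$ denote tame variables, which may change from line to line.

In both cases, fix $\Omega$ with $\Sigma\asymp|\nu|^{-2\sigma}$ for $|\nu|\ge\Omega$. On $L^2(\mathbb R)$, the operator $\Xi\Xi^*$ is the Fourier multiplier $2\pi\Sigma$. Hence $\Xi:\mathcal H\to H^\sigma(\mathbb R)$ is bounded, and so is $\Lambda=\Xi^*(2\pi\Sigma)^{-1}1_{|\nu|\ge\Omega}:H^\sigma(\mathbb R)\to\mathcal H$. Moreover,
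$$\Xi\Lambda\eta=\eta\quad\text{if }\hat\eta=0\text{ on }(-\Omega,\Omega).\tag{10}$$

The derivative of $q\in\mathcal Q$ with respect to $w$, in a direction $h\in\mathcal H$, is
$$\partial_hq=\mathcal L_q^{-1}\Xi h.\tag{11}$$
The operator $\mathcal L_q^{-1}$ maps $\bigoplus H^{\sigma-1}(I_n)$ to $\mathcal Q$. By Gronwall's inequality, as in (5), and differentiation of the equation, its norm has all moments, though not uniformly. Since $H^\sigma(I_n)\hookrightarrow H^{\sigma-1}(I_n)$ is Hilbert–Schmidt, so is $\mathcal L_q^{-1}\Xi$.

A *source* is a $C^1$ map $f$ from $\mathcal Q$ to the functions in $H^{\sigma+1}(\mathbb R)$ with summable cell norms, subject to the following two conditions. First, there is a summable sequence $(a_n)$ such that, for all $q$ and $n$,
$$\|f(q)\|_{H^{\sigma+1}(I_n)}+\sum_j\|D_nf(q)\|_{H^r(I_n)\to H^{\sigma+1}(I_j)}\le a_n.\tag{12}$$
Here $D_n$ is the derivative with respect to $q|_{I_n}$, taken to be zero for inactive cells. Second, $f$ is causal: $|Df(q)[v](t)|\le C\int_{-\infty}^t|v|$.

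**Proposition 1.** *For every source there are random $y\in\bigoplus_{\rm active}H_0^{r+2}(I_n)$, $h\in\mathcal H$ and $\delta\in\mathbb R$ with the following properties.*

1. *$\mathcal L_qy=\Xi h+f(q)$ on $I$.*
2. *$\mathbb E\,\partial_hF=\mathbb E\,F\delta$ for every bounded random variable $F$ that is $C^1$ in $w$ along $\mathcal H$ and whose gradient has all moments.*
3. *$(\mathbb E\,\delta^2+\mathbb E\|h\|^2)^{1/2}\le C\sum_na_n$, and $(\mathbb E\|y\|^2_{H^{r+2}(I_n)})^{1/2}\le\bar a_n$ for a summable sequence $(\bar a_n)$.*
4. *If a bounded family of operators $B_N$ on $\mathcal H$, with values in a Hilbert space, tends strongly to $0$, then $\mathbb E\|B_Nh\|\to0$.*

*The constant $C$ is uniform and independent of the source. For fixed $(a_n)$, the sequence $(\bar a_n)$ and the convergence in part 4 are uniform.*

The rest of this section proves the proposition.

### 3.2 The path is rough

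**Lemma 2.** *On each active cell, $\|q\|_{C^{r,1/4}}\le M$. For every subinterval $\Delta$ with $|\Delta|\le1/M$ and every unit vector $e$,*
$$\operatorname{osc}_\Delta\,(e\cdot q^{(r)})\ge|\Delta|^{3/4}.$$

*Proof.* The process $\Gamma=(\Xi w)^{(\sigma-1)}$ is stationary Gaussian. Its components are independent, with a common spectral density $\asymp\nu^{-2}$ at infinity. By Kolmogorov's criterion, the $C^{\sigma-1,1/4}$ norm of $\Xi w$ on a cell is tame.

We first show that $\|q\|_{C^r}$ is tame and that
$$q^{(r)}=\Gamma+Z+Z',$$
where $Z$ is independent of $w$ with tame $C^{1/4}$ norm, and $Z'$ has tame $C^1$ norm.

In Case A, stationarity lets us work on the first cell. There $\sup|q|\le|q(-T)|+\int|p|$ is tame. Differentiate (9A) successively, up to $s-1$ times, and use (4). This gives the claim with $Z=0$.

In Case B, $\chi$ is constant on each active cell. For bounded $v$ that is regular on the cell,
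$$(G*v)^{(l)}=G^{(l)}*v+\sum_{1\le i<l}G^{(i)}(0+)\,v^{(l-1-i)},$$
where $G^{(l)}$ denotes the derivative on $t>0$. Thus $P$ gains two derivatives. Since $\nabla U$ is bounded, induction in (9B) gives the claim with $Z=\zeta^{(r)}$.

Next fix $N$ and linearly independent $\psi_1,\dots,\psi_N\in C_c^\infty(0,1)$ of mean zero. For $\tau\le2$, consider the Gaussian vector with entries
$$\tau^{-1/2}\int_0^1\psi_i(u)\,e\cdot\Gamma(t+\tau u)\,du.$$
Its covariance form at $x\in\mathbb R^N$ is at least
$$C^{-1}\int_{|\nu|\ge2\Omega}\Big|\sum_i x_i\hat\psi_i(\nu)\Big|^2\nu^{-2}\,d\nu\ge C_N^{-1}|x|^2,$$
so its density is bounded by a constant depending only on $N$. If $e\cdot(\Gamma+Z)$ oscillates by at most $\tau^{2/3}$ on $[t,t+\tau]$, this vector lies in a cube of side $C_N\tau^{1/6}$ determined by $Z$. That event has probability at most $C_N\tau^{N/6}$.

Take a union over the dyadic subintervals of length $\tau$ and over a $\tau$-net of unit vectors. This involves $O(\tau^{-3})$ events. Since $N$ is arbitrary, there is a tame $M$ such that none of them occurs for $\tau\le1/M$. Passing to an arbitrary $e$ and adding $Z'$ changes the oscillation by at most $M\tau$.

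Every interval $\Delta$ contains a dyadic interval of length at least $|\Delta|/4$. After enlarging $M$, the bound follows. ∎

### 3.3 An observability estimate

Let $H^{-r-2}(I_n)$ be the dual of $H_0^{r+2}(I_n)$. For $u=(u_1,u_2)\in H^{r+2}(I_n;\mathbb R^6)$, put $u_*=u_2$ in Case A and $u_*=u_1$ in Case B.

**Lemma 3.** *For every $\varepsilon'>0$ there are $\kappa>0$ and a tame $M$ such that, on each active cell and for all $u$ with $\|u\|_{H^{r+2}}\le1$,*
$$\|u_*\|_{L^2}\le\varepsilon'+M\|u_1+Wu_2\|_{H^{-r-2}}^\kappa.$$

*Proof.* We use a pathwise Norris argument, in the manner of Hairer and Pillai [HP]. Let $g(t,x)$ be a scalar function whose derivatives up to order $r+1$ are bounded by $C\langle x\rangle^C$. Put $Q(t)=g(t,q(t))$, and suppose that $\|Q\|_{H^{-r-2}}\le\lambda\le1$.

By Lemma 2, $\|Q\|_{C^{r,1/4}}\le M$. Testing against a bump function of width $\tau$ supported in the cell gives
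$$\sup\big(|Q|+|Q^{(r)}|\big)\le M\tau^{1/4}+C\tau^{-2r-3}\lambda.$$
With $\tau=\lambda^{1/(2r+4)}$, this is at most $M\lambda^{\kappa_1}$, where $\kappa_1=1/(8r+16)$.

By the chain rule, $Q^{(r)}-\nabla_xg(t,q(t))\cdot q^{(r)}$ is $M$-Lipschitz, and so is $\nabla_xg(t,q(t))$. Apply Lemma 2 on an interval of length $\tau\le1/M$ containing $t$, with $e$ parallel to $\nabla_xg(t,q(t))$. We obtain
$$|\nabla_xg(t,q(t))|\,\tau^{3/4}\le M(\lambda^{\kappa_1}+\tau).$$
Choosing $\tau=\min(\lambda^{\kappa_1},1/M)$ yields
$$\sup_t|\nabla_xg(t,q(t))|\le M\lambda^{\kappa_1/4}.$$

In Case A, apply this to the components of $u_1(t)+D^2V(x)u_2(t)$, and then successively to their $x$-derivatives. We may assume $\lambda=\|u_1+Wu_2\|_{H^{-r-2}}\le1$. For each $J$ we get a $\kappa>0$ such that, throughout the cell,
$$|u_1+Wu_2|+\sum_{2\le|\alpha|\le J}|u_2\cdot\partial^\alpha\nabla V(q)|\le M\lambda^\kappa.\tag{13}$$
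Now (V2) gives $|u_2|\le M\lambda^\kappa$.

In Case B, (13) holds with $U$ in place of $V$. The set $\{(x,e):|e|=1,\ |D^2U(x)e|\ge\varepsilon'\}$ is compact. So (U) gives $J,C$ such that
$$|D^2U(x)e|\le\varepsilon'|e|+C\sum_{2\le|\alpha|\le J}|e\cdot\partial^\alpha\nabla U(x)|\quad\text{for all }x,e.$$
Hence $|u_1|\le\varepsilon'|u_2|+M\lambda^\kappa$. ∎

### 3.4 Approximate control on one cell

Let $\mathcal Z_n$ be the Hilbert space dual to $H^{r+2}(I_n;\mathbb R^6)$. Let $\Pi$ be a Fourier multiplier with a real even symbol in $C_c^\infty$, equal to $1$ on $[-\Omega,\Omega]$.

By (4) and (7), the kernels of $\Pi$ and $\Pi P$ are smooth on products of cells. Each of their derivatives is bounded on $I_j\times I_n$ by a summable function of $j-n$. So there is a uniform $\gamma\in\ell^1(\mathbb Z)$ with
$$\|\Pi v\|_{L^2(I_j)}+\|\Pi Pv'\|_{L^2(I_j)}\le\gamma_{j-n}\|(v,v')\|_{\mathcal Z_n}\qquad(v,v'\in L^2(I_n)).\tag{14}$$
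Fix $\varepsilon>0$ with $\varepsilon\|\gamma\|_{\ell^1}\le\frac12$.

On an active cell, define $\mathsf A:H_0^{r+2}(I_n)\to\mathcal Z_n$ and $\mathsf B:L^2(I_n)\to\mathcal Z_n$ by
$$\mathsf Ay=(y,Wy),\qquad \mathsf Bg=\begin{cases}(0,g)&\text{in Case A},\\(g,0)&\text{in Case B}.\end{cases}$$
The operator $\mathsf B$ is trace class. For $l\ge1$, put
$$E_l=(1+l\mathsf A\mathsf A^*)^{-1},\qquad\mathcal E_n(l,q)=\|E_l\mathsf B\|^2_{\rm HS}.$$
The function $\mathcal E_n$ is nonincreasing in $l$ and smooth in $q\in H^r(I_n)$. Its $q$-derivative is bounded by a polynomial in $l$ and $\|q\|_{H^r}$.

Lemma 3 says that $\|\mathsf B^*u\|\le\varepsilon'+M\|\mathsf A^*u\|^\kappa$ for $\|u\|\le1$. Since $\|E_l\|\le1$ and $\|\mathsf A^*E_l\|\le l^{-1/2}$, we get
$$\mathcal E_n(l,q)\le\|\mathsf B\|_{\rm tr}\,\big(\varepsilon'+Ml^{-\kappa/2}\big).$$
Taking $\varepsilon'$ small, we find a tame $l_n\ge1$ with
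$$\mathcal E_n(l_n,q)\le\varepsilon^2/8.\tag{15}$$

We need to choose $l$ smoothly in $q$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Let $\mathcal O\subset\mathcal Q$ be the open set where $\inf_l\mathcal E_n(l,q)<\varepsilon^2/2$ for all active $n$. By (15), the random path lies in $\mathcal O$ almost surely. On $\mathcal O$ define
$$\ell=1+\int_1^\infty\vartheta\big(\varepsilon^{-2}\mathcal E_n(l,q)\big)\,dl,\qquad R_n=\ell\,\mathsf A^*E_\ell\mathsf B.$$
These are $C^1$ functions of $q|_{I_n}$.

We have $\mathcal E_n(\ell,q)\le\varepsilon^2$, since otherwise the integrand would equal $1$ on an interval longer than $\ell-1$. As $\mathsf B-\mathsf AR_n=E_\ell\mathsf B$, it follows that
$$\|\mathsf B-\mathsf AR_n\|\le\varepsilon\quad\text{on }\mathcal O.\tag{16}$$
For the random path, the integrand vanishes for $l\ge l_n$. Hence $\|R_n\|+\|D_nR_n\|\le M_n$. The cost of the control is thus random, but the error bound (16) is deterministic.

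### 3.5 Exact control

On an active cell put $\mathcal C_n=\mathcal L_qR_n$, where the formula for $\mathcal L_q$ is evaluated on all of $\mathbb R$. It depends only on $q|_{I_n}$.

On an inactive cell, let $\mathcal C_n$ be an $L^2$-projection onto a finite-dimensional subspace of $C_c^\infty(I_n)$, chosen so that $\|(g-\mathcal C_ng,0)\|_{\mathcal Z_n}\le\varepsilon\|g\|_{L^2}$. Compactness of $L^2\hookrightarrow\mathcal Z_n$ and rescaling allow a uniform choice.

If $y\in H_0^{r+2}(I_n)$, then $Wy\in H^r_0(I_n)$. Hence $\mathcal L_qy$ lies in $H^r$ in Case A and in $H^{r+2}$ in Case B. In both cases this space is $H^{\sigma+1}$. By (4) and (7), there is a uniform $\gamma'\in\ell^1$ with
$$\|\mathcal C_ng\|_{H^{\sigma+1}(I_j)}+\|(D_n\mathcal C_n)g\|_{H^r(I_n)\to H^{\sigma+1}(I_j)}\le M_n\gamma'_{j-n}\|g\|_{L^2(I_n)}.\tag{17}$$

For $g$ on $\mathbb R$, write $g_n=1_{I_n}g$ and define
$$\mathcal Tg=\Pi\sum_n(g_n-\mathcal C_ng_n).$$
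On an active cell, with $y_n=R_ng_n$, the summand is $(g_n-Wy_n)-Py_n$ in Case A and $(g_n-y_n)-P(Wy_n)$ in Case B. So (14) and (16) bound the $(j,n)$ block of $\mathcal T$ by $\varepsilon\gamma_{j-n}$.

The Neumann series for $g=(1-\mathcal T)^{-1}f$ therefore converges, with the deterministic bound
$$\|g_n\|_{L^2}\le a'_n,\qquad a'=\sum_{l\ge0}(\varepsilon\gamma)^{*l}*a,\qquad\|a'\|_{\ell^1}\le2\|a\|_{\ell^1}.$$
Define the following $C^1$ functions of $q\in\mathcal O$:
$$y=\sum_{\rm active}R_ng_n,\qquad\eta=\sum_n\mathcal C_ng_n-f,\qquad h=\Lambda\eta.$$

Since $f=g-\mathcal Tg$, we have $\eta=(1-\Pi)\sum_n(\mathcal C_ng_n-g_n)$. So $\hat\eta$ vanishes on $(-\Omega,\Omega)$, and $\Xi h=\eta$ by (10). The inactive terms vanish on $I$, so $\eta=\mathcal L_qy-f$ there. This proves part 1, *for every* $q\in\mathcal O$.

The bound on $y$ in part 3 follows from $\|R_n\|\le M_n$. By (17), the $L^4(\mathbb P)$ norm of $\|\eta\|_{H^{\sigma+1}(I_n)}$ is at most $C(a+\gamma'*a')_n$.

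Take a smooth partition of unity by integer translates $\pi_j$, supported in $(j-1,j+1)$, and put $\Lambda_j\eta=\Lambda(\pi_j\eta)$. The operators $\Lambda_j:H^{\sigma+1}(j-1,j+1)\to\mathcal H$ have bounded Hilbert–Schmidt norms, and $h=\sum_j\Lambda_j\eta$. This gives the bound on $h$ in part 3. It also gives part 4, because $\|B_N\Lambda_j\|\to0$ for each $j$ by compactness, and the tails of the sum over $j$ are uniformly small.

### 3.6 The divergence

Let $(e_i)$ be an orthonormal basis of $\mathcal H$. The series $w_j=\sum_i(w,e_i)\Lambda_j^*e_i$ converges in $H^{\sigma+1}(j-1,j+1)$, in every $L^l(\mathbb P)$, with bounds independent of $j$. Using the inner products of these Sobolev spaces, define
$$\delta=\beta\sum_j(w_j,\eta)-\operatorname{Tr}_{\mathcal Q}Dy.$$
The trace exists because the embedding $H_0^{r+2}(I_n)\hookrightarrow H^r(I_n)$ is trace class.

*The bound on $\delta$.* By Hölder's inequality, the first term has $L^2$ norm at most $C\|a\|_{\ell^1}$. For the second term, differentiate the equation for $g$:
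$$D_ng=(1-\mathcal T)^{-1}\big(D_nf-\Pi(D_n\mathcal C_n)g_n\big).$$
By (12) and (17), $\sum_j\|D_ng_j\|\le M_na'_n$. Hence $\|D_ny_n\|_{H^r\to H^{r+2}}\le M_na_n'$. Only the diagonal blocks contribute to the trace, so
$$|\operatorname{Tr}Dy|\le\sum_nM_na_n'.$$
This completes part 3. The same estimates show that $Dh=\sum_j\Lambda_jD\eta$ is Hilbert–Schmidt, with a norm that has all moments.

*The trace identity.* By (11), the derivative of $h$ with respect to $w$ is the trace class operator $Dh\,\mathcal L_q^{-1}\Xi$. We claim that
$$\operatorname{Tr}_{\mathcal H}\big(Dh\,\mathcal L_q^{-1}\Xi\big)=\operatorname{Tr}_{\mathcal Q}Dy.\tag{18}$$
Differentiate part 1 in $q$ and apply $\mathcal L_q^{-1}$. This gives
$$\mathcal L_q^{-1}\Xi\,Dh=Dy+\mathcal V,\qquad\mathcal Vv=\mathcal L_q^{-1}\big((D\mathcal L_q[v])y-Df[v]\big).$$
The operator $\mathcal V$ is trace class, being a difference of trace class operators.

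The term $(D\mathcal L_q[v])y$ equals $D^3V(q)[v,y]$ in Case A and $P(D^3U(q)[v,y])$ in Case B. In both cases, causality and Gronwall's inequality give
$$|\mathcal Vv(t)|\le C(q)\int_{-\infty}^t|v|.$$
So $\mathcal V$ has no nonzero eigenvalue, and $\operatorname{Tr}\mathcal V=0$ by Lidskii's theorem. Cyclicity of the trace now proves (18).

*Integration by parts.* Put
$$\Upsilon_N=\prod_{\rm active}\Big(1-\vartheta\big(4\varepsilon^{-2}\mathcal E_n(N,q)\big)\Big).$$
Its support lies in $\mathcal O$, so $\Upsilon_Nh$ extends by zero to a $C^1$ map on $\mathcal Q$. Integrate by parts in each Gaussian coordinate $(w,e_i)$ and sum over $i$. The moment bounds above justify the summation, and (18) gives
$$\mathbb E[\Upsilon_N\partial_hF]=\mathbb E\big[F(\Upsilon_N\delta-\partial_h\Upsilon_N)\big].$$

Outside the event $\{\max_{\rm active}l_n>N\}$, we have $\Upsilon_N=1$ and $\partial_h\Upsilon_N=0$. The probability of this event decays faster than any power of $N$. On the other hand, $|\partial_h\Upsilon_N|$ is at most $N^C$ times a variable with all moments. Letting $N\to\infty$ with $I$ fixed proves part 2. ∎

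## 4. Proof of Theorem A

Expectations in this section are with respect to $\mu_\beta$. Let $\mathcal F$ be the algebra generated by the functions $F\circ\Phi_t$, with $F$ a cylinder function and $t\in\mathbb R$. By (5), their gradients along $\mathcal H\oplus\mathbb R^6$ have all moments.

### 4.1 Stable and unstable vector fields

Fix a test vector $k=(k_\phi,k_q,k_p)$. Ordinary integration by parts gives
$$\mathbb E\,\partial_kF=\mathbb E\,Fd_k\quad(F\in\mathcal F),\qquad d_k=\beta\,\partial_kH\in L^2.$$
Take $\alpha\in C_c^\infty(0,1)$ with $\alpha\ge0$ and $\int\alpha=1$, and put
$$k_\alpha=\int\alpha(t)\,\mathcal J_t^{-1}k\,dt,\qquad d_\alpha=\int\alpha(t)\,d_k\circ\Phi_t\,dt.$$
By invariance of $\mu_\beta$, we have $\mathbb E\,\partial_{k_\alpha}F=\mathbb E\,Fd_\alpha$.

Apply Proposition 1, Case A, to the deterministic source
$$f=\dot\alpha k_q+\alpha k_p+\alpha*(1_{t>0}\,\Xi k_\phi).$$
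By (2), we may take $a_n=C\langle n\rangle^{-3/2}$. Write $\delta_T$ for the resulting $\delta$.

Let $z=(z_\phi,z_q,z_p)$ solve the linearization of (1) with the added forcing $\alpha(t)k$, starting from $z(-T)=(S_{-T}h,0,0)$. Then
$$z_\phi(t)=S_th+\int_{-T}^tS_{t-\tau}\big(\alpha(\tau)k_\phi-b\cdot z_q(\tau)\big)\,d\tau.\tag{19}$$
Eliminating $z_\phi$ and $z_p$ gives $\mathcal L_qz_q=\Xi h+f$. Hence $z_q=y$ on $[-T,T]$, and $z_q,z_p$ vanish at the integers in this interval.

Put $Z_T=z(0)$. By Duhamel's formula,
$$z(t)=\mathcal J_tZ_T\quad(t\le0),\qquad z(t)=\mathcal J_t(Z_T+k_\alpha)\quad(t\ge1).\tag{20}$$
Proposition 1 and (19) give
$$\mathbb E\,\partial_{Z_T}F=\mathbb E\,F\delta_T\quad(F\in\mathcal F),\qquad\sup_T\mathbb E\big(\delta_T^2+\|Z_T\|^2\big)<\infty.\tag{21}$$

For every test vector $\psi$, we claim that
$$\lim_{N\to\infty}\ \sup_T\ \mathbb E\Big(\sum_{N\le|n|\le T}\langle z(n),\psi\rangle^2\Big)^{1/2}=0.\tag{22}$$
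By (2) and part 3, the contribution of the integral in (19) to $\mathbb E|\langle z(n),\psi\rangle|$ is bounded by a fixed summable sequence. For the other term, the map $h\mapsto(\langle S_nh,\psi\rangle)_n$ is bounded from $\mathcal H$ to $\ell^2$, because its Gram matrix has summable rows by (2). Its restrictions to $|n|\ge N$ tend strongly to zero, so part 4 applies. This proves (22).

Thus $k_\alpha$ is the difference of two vector fields with bounded divergences. One decays in the future and the other in the past.

### 4.2 A version of Hopf's argument

**Lemma 4.** *Let $F\in L^\infty$, and fix finitely many test vectors $\psi_i$. Suppose that there are integers $T_N\ge N$ and two sequences $F_N^\pm\in\mathcal F$, both converging to $F$ in $L^2$, such that*
$$|\partial_vF^\pm_N|^2\le C\sum_i\sum_{N\le\pm n\le T_N}\langle\mathcal J_nv,\psi_i\rangle^2\quad\text{for all }v\in\mathcal H\oplus\mathbb R^6.\tag{23}$$
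*Then $F$ is constant.*

*Proof.* Let $\Psi$ be a cylinder function and take $T=T_N$. Put
$$D=\Psi d_\alpha-\partial_{k_\alpha}\Psi,\qquad D_N=\Psi\delta_T-\partial_{Z_T}\Psi.$$
By (20)–(23),
$$\mathbb E[F_N^-D_N]=\mathbb E[\Psi\,\partial_{Z_T}F_N^-]\to0,\qquad\mathbb E[F_N^+(D_N+D)]=\mathbb E[\Psi\,\partial_{Z_T+k_\alpha}F_N^+]\to0.$$
Since $D_N$ is bounded in $L^2$, we may replace $F_N^\pm$ by $F$. Subtracting gives $\mathbb E[FD]=0$.

Now let $\alpha$ concentrate at $0$. Then $d_\alpha\to d_k$ and $k_\alpha\to k$ in $L^2$, by strong continuity and (5). Hence
$$\mathbb E\big[F(\Psi d_k-\partial_k\Psi)\big]=0.$$
By density, this holds for all $k\in\mathcal H\oplus\mathbb R^6$.

Choose an orthonormal basis $(e_i)$ of $\mathcal H$ such that each $(\cdot,e_i)$ is a pairing with a test function. Condition $F$ on $q$, $p$ and the first $n$ coordinates $(\phi+q\cdot c,e_i)$. These variables have a smooth positive joint density. The last identity says that the conditional expectation has zero distributional gradient, so it is constant. Letting $n\to\infty$ finishes the proof. ∎

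### 4.3 The Kolmogorov property

We use two theorems of Rokhlin and Sinai [RS]. First, the past and future tail σ-algebras of a finite-valued stationary process agree modulo null sets. Second, an automorphism is Kolmogorov if and only if every nontrivial finite partition has positive entropy.

Let $g$ be a cylinder function with values in $[\frac14,\frac34]$, and put $g_n=g\circ\Phi_n$. Take independent uniform variables $u_n\in[0,1]$, independent of $X$, and set $\xi_n=1_{\{u_n<g_n\}}$. We show that the stationary process $(\xi_n)$ has trivial tail.

Let $B$ be a tail event and put $F=\mathbb P(B\mid X)$. Given $X$, the $\xi_n$ are independent, so $F\in\{0,1\}$ by Kolmogorov's zero–one law. Since the two tails agree, we can approximate $B$ by events $B_N^\pm$ that depend only on the $\xi_n$ with $N\le\pm n\le T_N$.

The functions $F_N^\pm=\mathbb P(B_N^\pm\mid X)$ are polynomials in the $g_n$, and they converge to $F$ in $L^2$. Their derivatives are
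$$\partial_vF_N^\pm=\mathbb E\Big[1_{B_N^\pm}\sum_{N\le\pm n\le T_N}\frac{\xi_n-g_n}{g_n(1-g_n)}\,\partial_vg_n\ \Big|\ X\Big].$$
The summands are conditionally orthogonal, so the Cauchy–Schwarz inequality gives (23). By Lemma 4, $F$ is constant. Hence $B$ is trivial.

Now let $\mathcal P$ be a finite partition of $\mathcal X$ with zero entropy under $\Phi_1$. It also has zero entropy under $\Phi_N$. Writing $\mathsf H$ for Shannon entropy, the standard comparison of entropy rates shows that the process $(\xi_{Nn})_n$ has entropy rate at most $\mathsf H(\xi_0\mid\mathcal P)$. Therefore
$$\mathsf H(\xi_0\mid\xi_N,\xi_{N+1},\dots)\le\mathsf H(\xi_0\mid\xi_N,\xi_{2N},\dots)\le\mathsf H(\xi_0\mid\mathcal P).$$
By tail triviality, the left side tends to $\mathsf H(\xi_0)$. So $\xi_0$ is independent of $\mathcal P$, which means $\mathbb E[g\mid\mathcal P]=\mathbb Eg$. As $g$ was arbitrary, $\mathcal P$ is trivial.

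Thus $\Phi_1$ is a Kolmogorov automorphism. Mixing of all orders and countable Lebesgue spectrum are standard consequences. Mixing extends to real times because $\{F\circ\Phi_\tau:0\le\tau\le1\}$ is compact in $L^2$. Approximating $d\mu'/d\mu_\beta$ in $L^1$ by bounded functions gives the last assertion of Theorem A. ∎

## 5. Proof of Theorem B

### 5.1 The linear limit and tightness

By Duhamel's formula,
$$\tilde S_tY=(S_t\phi',0,0)+\tilde S_t(0,q',p')+\int_0^t\mathsf N(t-\tau)\,\Xi\phi'(\tau)\,d\tau.$$
The middle term tends to zero in local energy, by (2), (3) and (6). By (8) and (Y), it follows that
$$\lim_{T\to\infty}\ \sup_{t\ge T}\ \mathbb E\big\|\tilde S_tY-\tilde S_T(S_{t-T}\phi',0,0)\big\|_R=0.$$
Since $\tilde S_T$ is continuous, $\tilde S_tY$ converges in law. The law of $\tilde S_tw$ does not depend on $t$. Hence $\tilde S_tX_0$ converges in law to a measure $\lambda_\infty$, which depends on $Y$ only through the limit law of $S_t\phi'$.

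For $0\le u\le t$, let $X_t^u=\Phi_{t-u}\tilde S_uX_0$. This is the solution in which the anharmonicity is switched on at time $u$:
$$X_t^u=\tilde S_tX_0-\int_u^t\mathsf N(t-\tau)\nabla U(q^u(\tau))\,d\tau.\tag{24}$$
By (8), the integral is bounded in every local energy norm, so it stays in a fixed compact subset of $\mathcal X$. Thus the laws of $X_t^0=\Phi_tX_0$ are tight along every sequence $t\to\infty$.

We also need a regularity bound. Finite propagation speed and the boundedness of $\Xi:\mathcal H\to H^s$ give $\|\Xi\phi'\|_{H^s(t,t+2)}\le C\|S_t\phi'\|_R$ for a fixed $R$. By (6), (7) and (Y),
$$\sup_{t\ge0}\mathbb E\,\|\tilde\Xi Y\|^l_{H^{r+1}(t,t+2)}<\infty\quad\text{for all }l.\tag{25}$$
This norm controls the $C^{r,1/4}$ norm.

### 5.2 A shift that erases the memory

**Lemma 5.** *Let $F$ be a cylinder function with $|F|\le1$, and let $\epsilon>0$. There are $L,T_0$ and $v\in\tilde{\mathcal H}$ with the following property. Let $\mathbb E_j$ denote expectation after $w$ is replaced by $w+\tilde S_{-j}v$. Then*
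$$\big|\mathbb E_jF(X_t^u)-\mathbb E_jF(X_t^{j+L})\big|\le4\epsilon$$
*for all real $u,j,t$ with $0\le u\le j-1$ and $t\ge j+T_0$.*

*Proof.* Move the time origin to $j$, and put $t_-=u-j$, $t_+=t-j$. This preserves the law of $w$, and (25) holds from time $t_-$ on.

*Step 1: keeping the particle away from $\operatorname{supp}U$.* Let $d(\tau)=\operatorname{dist}(\tau,\mathbb R\setminus[0,L])$. Choose a Schwartz function $\varrho\ge0$ that is positive on $[-2,2]$ and has Fourier transform supported in $[-1,1]$. With $\nu_0=\Omega+2$, put
$$\varpi(\tau)=A\,(\varrho*d)(\tau)\,(\cos\nu_0\tau,\ \sin\nu_0\tau,\ 0),\qquad v=\Lambda\varpi.$$
By (10), $\tilde\Xi v=\varpi$. On $[0,L]$ we have $|\varpi|\ge C^{-1}A(1+d)$. Outside $[0,L]$, each derivative of $\varpi$ is bounded independently of $L$, because $d(\tau-\tau')\le|\tau'|$ there.

By (24), the shifted particle path differs from $\varpi$ by the unshifted linear path plus a term bounded by $\|G\|_{L^1}\|\nabla U\|_\infty$. Apply Chebyshev's inequality on each cell. For large $A$, the probability that the path meets $\operatorname{supp}U$ during $[0,L]$ is at most $CA^{-2}\sum_{n\ge1}n^{-2}$. Fix $A$, independently of $L$, so that this is at most $\epsilon$.

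*Step 2: interpolation.* Let $q$ solve (9B) with $\zeta=\tilde\Xi Y+\varpi$. By (25), the moment bounds on $\zeta$ over active cells do not depend on $L,u,j,t$. Let $X^{\rm lin}$ be the shifted linear solution at time $t_+$, and set
$$X(\theta)=X^{\rm lin}-\int_I(1-\theta1_{\tau<0})\,\mathsf N(t_+-\tau)\nabla U(q(\tau))\,d\tau.$$
At $\theta=1$ the past drops out of (9B) on $[L,t_+]$, so $X(1)=X_t^{j+L}$. By Step 1, $X(0)=X_t^u$ with probability at least $1-\epsilon$. It therefore suffices to bound $|\frac d{d\theta}\mathbb EF(X(\theta))|$ by $2\epsilon$.

Differentiating (9B) in $\theta$ gives $\mathcal L_q\partial_\theta q=f(q)$, where
$$f(q)(\tau)=\chi(\tau)\int_{t_-}^0G(\tau-\tau')\nabla U(q(\tau'))\,d\tau'.$$
By (7), this is a source, with
$$a_n=\begin{cases}C\Theta(L-2+|n|),&n<0,\\0,&0\le n<L-1,\\C\Theta(n),&n\ge L-1.\end{cases}$$
In particular $\sum_na_n\to0$ as $L\to\infty$.

Proposition 1 and (11) give $(\partial_\theta+\partial_h)q=y$ and
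$$\frac d{d\theta}\mathbb EF(X(\theta))=\mathbb E\big[(\partial_\theta+\partial_h)F(X(\theta))\big]-\mathbb E\big[F(X(\theta))\,\delta\big].\tag{26}$$
By part 3, we can fix $L$ so large that the last term is at most $\epsilon$ in absolute value.

For the first term, compute
$$(\partial_\theta+\partial_h)X(\theta)=\tilde S_{t_+}h+\int_{t_-}^0\mathsf N(t_+-\tau)\nabla U(q)\,d\tau-\int_I(1-\theta1_{\tau<0})\,\mathsf N(t_+-\tau)Wy\,d\tau.$$
Pair this with a test vector and let $t_+\to\infty$. Each of the three terms tends to zero in $L^1(\mathbb P)$, uniformly in $u,j,\theta$:

- The first does so by the weak decay in (8) and part 4 of Proposition 1.
- The second does so by the integrability in (8).
- The third does so by (8), the boundedness of $W$, and the summable bound $\bar a_n$ on $y$.

So for $t_+\ge T_0$, with $T_0\ge L+1$ large enough, the first term of (26) is also at most $\epsilon$ in absolute value. ∎

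### 5.3 Removing the shift

Put $v_j=\tilde S_{-j}v$. By the Cameron–Martin formula,
$$\mathbb E_j[\,\cdot\,]=\mathbb E[Z_j\,\cdot\,],\qquad Z_j=\exp\big(\beta(w,v_j)-\tfrac\beta2\|v\|^2\big).$$
By (8),
$$\mathbb E(Z_i-1)(Z_j-1)=e^{\beta(v_i,v_j)}-1\longrightarrow0\qquad(|i-j|\to\infty).$$
This covariance depends only on $i-j$. So there is an $N$, independent of $u$, such that
$$\Big\|\frac1N\sum_{i=1}^NZ_{u+i}-1\Big\|_{L^2}\le\epsilon.$$

For each $j=u+1,\dots,u+N$, apply Lemma 5 to both starting times $0$ and $u$. Averaging over $j$ gives
$$\big|\mathbb EF(X_t^0)-\mathbb EF(X_t^u)\big|\le10\epsilon\qquad\text{whenever }u\ge0,\ t-u\ge N+T_0.$$

Take $u=t-T$ with $T\ge N+T_0$ fixed. Since $\Phi_T$ is continuous, $\mathbb EF(X_t^{t-T})\to\int F\circ\Phi_T\,d\lambda_\infty$ as $t\to\infty$. As $\epsilon$ is arbitrary, the following two limits exist and agree:
$$\lim_{t\to\infty}\mathbb EF(\Phi_tX_0)=\lim_{T\to\infty}\int F\circ\Phi_T\,d\lambda_\infty.$$

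Cylinder functions determine probability measures on $\mathcal X$. Together with tightness, this proves that $\Phi_tX_0$ converges in law to a measure determined by $\lambda_\infty$. The limit is invariant because each $\Phi_\tau$ is continuous. ∎

## References

[D1] T. V. Dudnikova, *Convergence to equilibrium distribution. The Klein–Gordon equation coupled to a particle*, arXiv:0711.1091.

[D2] T. V. Dudnikova, *On the convergence to a statistical equilibrium for the wave equations coupled to a particle*, arXiv:1302.2756; *Convergence to equilibrium distribution. Dirac fields coupled to a particle*, arXiv:2504.15749.

[DKKS] T. V. Dudnikova, A. I. Komech, E. A. Kopylova, Yu. M. Suhov, *On convergence to equilibrium distribution, I. The Klein–Gordon equation with mixing*, Comm. Math. Phys. 225 (2002).

[EPR] J.-P. Eckmann, C.-A. Pillet, L. Rey-Bellet, *Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures*, Comm. Math. Phys. 201 (1999).

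[GK] P. Gao, S. Kuksin, *Long-time behaviour of dynamical systems driven by bounded mixing noises*, arXiv:2607.05981.

[GLS] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[HM] M. Hairer, J. C. Mattingly, *Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing*, Ann. of Math. 164 (2006).

[HO] M. Hairer, A. Ohashi, *Ergodic theory for SDEs with extrinsic memory*, Ann. Probab. 35 (2007).

[HP] M. Hairer, N. S. Pillai, *Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths*, Ann. Probab. 41 (2013).

[JP] V. Jakšić, C.-A. Pillet, *Ergodic properties of classical dissipative systems I*, Acta Math. 181 (1998).

[KK1] A. Komech, E. Kopylova, *On convergence to equilibrium distribution for Dirac equation*, arXiv:1201.6221.

[KK2] A. I. Komech, A. A. Komech, *Global attractor for a nonlinear oscillator coupled to the Klein–Gordon field*, Arch. Ration. Mech. Anal. 185 (2007).

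[KS] S. Kuksin, A. Shirikyan, *Mixing for dynamical systems driven by stationary noises*, Geom. Funct. Anal. (2025).

[MB] H. Maassen, D. Botvich, *A Galton–Watson estimate for Dyson series*, arXiv:2607.03235.

[RS] V. A. Rokhlin, Ya. G. Sinai, *Construction and properties of invariant measurable partitions*, Dokl. Akad. Nauk SSSR 141 (1961).

[W] H. Wendland, *Error estimates for interpolation by compactly supported radial basis functions of minimal degree*, J. Approx. Theory 93 (1998).
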